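\documentclass[11pt]{amsart}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsthm,mathtools,enumerate}
\usepackage[linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introA}{Theorem \ref{thm:main}}
\newtheorem*{introB}{Theorem \ref{thm:virtual}}
\newtheorem*{introC}{Corollary \ref{cor:virtual}}
\newtheorem*{introD}{Theorem \ref{thm:centralizer}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\inv}{^{-1}}
\newcommand{\G}{\Gamma}
\newcommand{\AG}{A_\Gamma}
\newcommand{\Sa}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathcal{N}}
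\newcommand{\hU}{\widehat U}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}

\title[Fixed subgroups in RAAGs]{The groups fixed by untwisted automorphisms of RAAGs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fioravanti asked which groups arise as the fixed subgroup of an untwisted automorphism of a right-angled Artin group. We show that they are exactly the fundamental groups of finite state complexes, and that each of them is the fixed subgroup of an involution. Every compact special group has a finite-index subgroup of this kind, and the passage to finite index cannot be avoided. As an application, every virtually compact special group is commensurable with the centralizer of a finite subgroup of some $\Out(\AG)$.
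\end{abstract}

\section{Introduction}

A finite simplicial graph $\G$ determines a right-angled Artin group (RAAG) $\AG$, which has a generator for each vertex and a commutation relation for each edge. The family runs from free groups at one end to free abelian groups at the other. This paper is about the fixed subgroup $\Fix(\varphi)=\{g\mid\varphi(g)=g\}$ of an automorphism $\varphi$ of $\AG$. We want to know which groups it can be.

At the two ends of the family nothing new appears. A fixed subgroup of $\Z^n$ is a direct summand. A fixed subgroup of $F_n$ is free of rank at most $n$ by the theorem of Bestvina and Handel \cite{BH}, and Dyer and Scott \cite{DS} had shown earlier that it is a free factor when $\varphi$ has finite order. The pattern continues for many Artin groups, where Crisp \cite{Crisp} and Jones and Vaskou \cite{JV} found large classes of automorphisms whose fixed subgroups are again Artin groups.

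For a general RAAG some restriction on $\varphi$ is needed, since a fixed subgroup of $F_2\times\Z$ can be infinitely generated. The natural one is that $\varphi$ lie in the {\em untwisted} subgroup $\hU(\AG)\leq\Aut(\AG)$. Fioravanti \cite{Fio} proved that $\Fix(\varphi)$ is then finitely generated and cocompactly cubulated. If $\varphi$ lies in the finite-index subgroup $\hU^0(\AG)$ generated by inversions, folds and partial conjugations, he showed that $\Fix(\varphi)$ is compact special in the sense of Haglund and Wise \cite{HW}. He went on to ask which isomorphism types of special groups arise in this way \cite[Introduction]{Fio}.

The answer involves {\em state complexes}. These are cube complexes introduced by Abrams, Ghrist and Peterson \cite{AG,GP} to describe a finite system that changes by reversible local moves. Vertices are states, edges are moves, and cubes record moves that can be made simultaneously. We call the fundamental group of a component of a finite state complex a {\em state group} (Definition~\ref{def:state}).

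\begin{introA}
The following are equivalent for a group $G$.
\begin{enumerate}
\item $G\cong\Fix(\varphi)$ for an untwisted automorphism $\varphi$ of some RAAG.
\item $G\cong\Fix(\varphi)$ for an involution $\varphi\in\hU^0(\AG)$, for some graph $\G$.
\item $G$ is a state group.
\end{enumerate}
\end{introA}

State groups are compact special, so Fioravanti's specialness theorem extends to every untwisted automorphism. The next theorem says how much of the class of special groups is reached.

\begin{introB}
Every compact special group has a normal subgroup of finite index that is a state group. On the other hand, $F_2\times F_2$ has a subgroup of index $6$ that is not isomorphic to the fixed subgroup of any automorphism of any RAAG.
\end{introB}

Together these give an algebraic description of virtual specialness.

\begin{introC}
A group is virtually compact special if and only if it has a finite-index subgroup isomorphic to the fixed subgroup of an untwisted involution of a RAAG.
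\end{introC}

By Agol's theorem \cite{Agol} this applies to every cocompactly cubulated hyperbolic group, and so to every closed hyperbolic $3$-manifold group \cite{KM,BW}. The same groups turn up inside outer automorphism groups. Wiedmer \cite{Wie} showed that every RAAG has finite index in some $\Out(\AG)$. Centralizers of finite subgroups are far more varied. Write $U^0(\AG)$ for the image of $\hU^0(\AG)$ in $\Out(\AG)$.

\begin{introD}
Let $G$ be virtually compact special. There are a graph $\Lambda$ and an elementary abelian $2$-group $F\leq U^0(A_\Lambda)$ such that the centralizer of $F$ in $\Out(A_\Lambda)$ is commensurable with $G$.
\end{introD}

In all of these results the graph depends on $G$, and it is large. We do not describe the fixed subgroups in one given RAAG, and we do not treat the companion question in \cite{Fio} of bounding their complexity. Nor do we classify fixed subgroups of twisted automorphisms, or of automorphisms of right-angled Coxeter groups.

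The picture of a finite group acting on a $\G$-complex comes from the work of Bregman, Charney and Vogtmann \cite{BCV} on Nielsen realization, which builds on that of Hensel and Kielak \cite{HK}. Given a finite subgroup of $U^0(\AG)$, they climb a chain of $U^0$-invariant subgraphs, gluing on an equivariant product complex at each step, and arrive at a $\G$-complex on which the group acts. In their setting the group dictates where the new edges are attached. Our construction has a similar gluing step, but no group is given in advance, and we choose the attaching points so as to prescribe the fixed set.

Several other ideas are borrowed. Viewing a fixed subgroup through a median subalgebra is due to Fioravanti \cite{Fio}. Our finite covers start from the canonical completion of \cite{HW}. Distributing a finite automaton over local registers goes back to Zielonka \cite{Zie}, and Chalopin and Chepoi \cite{CC} used this circle of ideas to relate special cube complexes to the unfoldings of Petri nets.

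\subsection{Structure of the paper and outline of the proof}
Section~\ref{sec:review} collects background. Section~\ref{sec:state} defines state complexes and puts them in a normal form. In Section~\ref{sec:covers} we show that every compact special cube complex has a finite cover that is a component of a state complex.

Section~\ref{sec:gluing} contains the gluing construction. It starts from a torus, whose points fixed by $-1$ serve as the states, and attaches one product piece for each move. The result has fundamental group a RAAG and carries an involution whose fixed set is the state complex. Section~\ref{sec:converse} goes the other way. We factor an untwisted automorphism into elementary ones, use one bit to record each factor, and assemble a state complex for the fixed subgroup.

In Section~\ref{sec:equivariant} we show that the complexes of Section~\ref{sec:gluing} are equivariantly rigid. The main theorems are deduced in Section~\ref{sec:main}.

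\section{Review of RAAGs and their untwisted automorphisms}\label{sec:review}

Subgraphs are always full, and we identify them with their vertex sets. The link $\lk(\Delta)$ consists of the vertices adjacent to every vertex of $\Delta$, and $\st(v)=\lk(v)\cup\{v\}$. A {\em parabolic} subgroup is a conjugate $P=gA_\Delta g\inv$, and we set $P^\perp=gA_{\lk(\Delta)}g\inv$. For $g\in\AG$ let $\supp(g)$ be the set of generators in a reduced word for $g$. We use four standard facts.

\begin{enumerate}[(R1)]
\item The normalizer of a parabolic subgroup $P$ is $P\times P^\perp$. Every subset of $\AG$ lies in a smallest parabolic subgroup. A parabolic subgroup contained in $A_\Delta$ is conjugate in $A_\Delta$ to some $A_\Sigma$. In particular $R\leq P^\perp$ if and only if $P\leq R^\perp$. See \cite{CCV,AM}.
\item Let $g\neq 1$ be cyclically reduced, and write $\supp(g)=S_1*\cdots*S_k$ as a join with as many factors as possible. The centralizer of $g$ is $\langle g_1\rangle\times\cdots\times\langle g_k\rangle\times A_{\lk(\supp(g))}$, where $\supp(g_i)=S_i$ \cite{Ser}.
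\item Two elements of $\AG$ either commute or freely generate a free group \cite{Bau}. Hence roots are unique, and an abelian normal subgroup of a subgroup $H\leq\AG$ is central in $H$.
\item For any group $B$, an automorphism of $B*\langle x\rangle$ that maps $B$ onto itself sends $x$ to $bx^{\pm1}b'$ with $b,b'\in B$. This follows from the normal form theorem for free products.
\end{enumerate}

An {\em inversion} inverts one generator. A {\em fold} multiplies one generator $a$ on the left or right by $y^{\pm1}$, where $y\neq a$ and $\lk(a)\subseteq\lk(y)$. A {\em partial conjugation} conjugates one component of $\G\setminus\st(y)$ by $y^{\pm1}$. These generate $\hU^0(\AG)$, and together with the automorphisms of $\G$ they generate $\hU(\AG)$. We need one result from \cite{Fio}.

\begin{theorem}[{\cite[Proposition A and Theorem B]{Fio}}]\label{thm:fg}
If $\varphi\in\hU(\AG)$ then $\Fix(\varphi)$ is finitely generated.
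\end{theorem}

Let $\Sa_\G$ be the Salvetti complex. Its universal cover is a CAT(0) cube complex with vertex set $\AG$, so we can speak of intervals, medians and convex sets in $\AG$. A cube complex is {\em special} if it admits a local isometry to a Salvetti complex \cite{HW}. A group is {\em compact special} if it is the fundamental group of a compact special cube complex.

\begin{lemma}\label{lem:fixed}
Let a finite group $F$ act cubically on a connected nonpositively curved cube complex $X$, fixing a vertex $o$. Let $Y$ be the component of the fixed set that contains $o$. Lift the action to $\widetilde X$ so that it fixes a lift $\tilde o$. Then the fixed set $\widetilde Y\subseteq\widetilde X$ is the universal cover of $Y$, and $\pi_1(Y,o)$ maps isomorphically onto the subgroup of $\pi_1(X,o)$ fixed by $F$.
\end{lemma}

\begin{proof}
The set $\widetilde Y$ is convex, hence contractible. A point close to $\widetilde Y$ is fixed if and only if its image in $X$ is fixed, so $\widetilde Y$ is a component of the preimage of $Y$. Thus $\pi_1(Y,o)$ is identified with the group of deck transformations $g$ such that $g\tilde o\in\widetilde Y$. Since $f(g\tilde o)=f_*(g)\tilde o$ for $f\in F$, these are the elements fixed by $F$.
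\end{proof}

\section{Nets and state complexes}\label{sec:state}

\subsection{State complexes}
Up to minor conventions, the following is a reconfigurable system in the sense of \cite{AG,GP}.

\begin{definition}
A {\em net} $\N$ consists of the following data.
\begin{itemize}
\item A finite set of {\em registers}, each with a finite nonempty set of values. A {\em state} assigns a value to every register.
\item A set of {\em moves}. A move $e$ has a {\em domain} $d(e)$, which is a possibly empty set of registers, and two {\em patterns} $s_e$ and $t_e$, each assigning values to the registers in $d(e)$. We say $e$ {\em alters} $r$ if $s_e(r)\neq t_e(r)$.
\item A simplicial graph $\Lambda(\N)$ whose vertices are the moves, such that if $e$ and $f$ are adjacent then $e$ alters no register in $d(f)$.
\end{itemize}
The net is {\em finite} if it has finitely many moves.
\end{definition}

A move $e$ {\em applies} to a state $\sigma$ if $\sigma$ agrees with $s_e$ on $d(e)$. The result $\sigma e$ is obtained by overwriting $s_e$ with $t_e$. The inverse $e\inv$ acts in the same way with the two patterns exchanged. We allow $s_e=t_e$.

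\begin{definition}\label{def:state}
The {\em state complex} $Z(\N)$ has one cube $[0,1]^K$ for each pair $(\sigma,K)$, where $\sigma$ is a state and $K$ is a finite, possibly empty, clique of moves that all apply to $\sigma$. The corner of this cube indexed by $J\subseteq K$ is the state obtained by applying the moves in $J$ to $\sigma$, and faces are identified accordingly. A {\em state group} is the fundamental group of a component of $Z(\N)$ for a finite net $\N$.
\end{definition}

The edge $(\sigma,\{e\})$ runs from $\sigma$ to $\sigma e$ and is labeled $e$. The link of a state has one vertex for each $e^{\pm1}$ that applies to it. Such vertices span a simplex exactly when the moves are pairwise adjacent. Hence, as observed in \cite{GP}, the labels define a local isometry $Z(\N)\to\Sa_{\Lambda(\N)}$. This has three consequences.
\begin{itemize}
\item State complexes are nonpositively curved, and state groups are compact special.
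\item Discarding some of the moves gives a locally convex subcomplex.
\item If $Z$ is the component of a base state, then $\pi_1(Z)$ embeds in $A_{\Lambda(\N)}$. The vertex set $\widetilde Z^0$ of the universal cover is a convex subset of $A_{\Lambda(\N)}$, consisting of the elements spelled by words that apply to the base state.
\end{itemize}

\begin{example}
Given a graph $\Lambda$, take one register with values $0,1$ for each vertex, and one move that changes it from $0$ to $1$. Let $\Lambda(\N)=\Lambda$. The resulting state group is the commutator subgroup of the right-angled Coxeter group on $\Lambda$. For a pentagon, $Z(\N)$ is the closed surface of genus $5$.
\end{example}

\subsection{Separated nets}
A register with values $0,1$ is a {\em bit}. A finite net is {\em binary} if all registers are bits, all domains are nonempty, and two moves are adjacent exactly when their domains are disjoint. A bit is {\em private} to $e$ if it lies in $d(e)$ and in no other domain. A binary net is {\em separated} if it has at least two moves, every move has at least two private bits, and every bit lies in some domain.

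\begin{lemma}\label{lem:separate}
Every component of the state complex of a finite net is isomorphic to a component of the state complex of a separated net. We may assume that the latter contains the state $0$, in which all bits are $0$.
\end{lemma}

\begin{proof}
First add a new bit and two new moves, adjacent to nothing, which have this bit as their domain and both patterns equal to $1$. Setting the bit to $0$ recovers the old complex.

Next replace each register $r$ by copies $r_e$, one for each move $e$ with $r\in d(e)$. The new domain of a move $f$ contains $r_f$ for each $r\in d(f)$, and contains every copy of each register that $f$ alters. On a copy of $r$, the move $f$ uses its old patterns for $r$. The states in which all copies of each register agree span a union of components, and these reproduce the old components. If two distinct moves share a copy of $r$, then both have $r$ in their old domains and at least one alters it. So adjacent moves now have disjoint domains.

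For each non-adjacent pair $\{e,f\}$, including $e=f$, add a register with a single value to the domains of $e$ and $f$. Now two moves are adjacent exactly when their domains are disjoint. Every move has a private register, and every register lies in some domain.

Finally give each register an extra unused value, and replace it by one bit for each of its values. Encode a value by setting its bit to $1$ and the others to $0$. Encoded states again span a union of components, and the net is separated. For the last sentence, exchange the names $0$ and $1$ in some of the bits.
\end{proof}

\section{Covering special complexes by state complexes}\label{sec:covers}

\begin{proposition}\label{prop:cover}
Every compact connected special cube complex $Y$ has a finite regular cover that is a component of the state complex of a finite net.
\end{proposition}

\begin{proof}
Fix a local isometry $Y\to\Sa_\Lambda$ with $\Lambda$ finite, and a vertex $y_0\in Y$. The edges of $Y$ are oriented and labeled by vertices of $\Lambda$. Each vertex has at most one incoming and one outgoing edge with a given label. Edges at a vertex span a cube exactly when their labels are pairwise adjacent.

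We begin by recalling the canonical completion \cite{HW}. The $a$-edges of $Y$ form disjoint directed cycles and paths, where paths may have length $0$. Define a permutation $y\mapsto y\cdot a$ of the vertices by following the outgoing $a$-edge if there is one, and otherwise returning to the start of the path.

Suppose $b\in\lk(a)$. If a vertex has an outgoing $b$-edge, then so does every vertex of its $a$-path or $a$-cycle. These $b$-edges carry it isomorphically onto another $a$-path or $a$-cycle. So the permutation $a$ is an automorphism of the directed graph of $b$-edges, and it therefore commutes with the permutation $b$. We obtain a right action of $A_\Lambda$ on the vertices of $Y$, with the following property.
\begin{itemize}
\item[($*$)] The set of vertices with an outgoing $a$-edge is invariant under $A_{\lk(a)}$.
\end{itemize}

Let $V$ be the intersection of the kernels of all homomorphisms from $A_\Lambda$ to the symmetric group on the vertices of $Y$. The action factors through the finite group $Q=A_\Lambda/V$. For $S\subseteq\Lambda$ let $Q_S$ be the image of $A_S$. Every endomorphism of $A_\Lambda$ maps $V$ into itself, so the standard retractions onto the subgroups $A_S$ descend to retractions $\rho_S\colon Q\to Q_S$. Since $\rho_S\rho_{S'}=\rho_{S\cap S'}$, we have $Q_S\cap Q_{S'}=Q_{S\cap S'}$. In particular
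\begin{equation}\label{eq:intersect}
\bigcap_{b\in\Lambda}Q_{\Lambda\setminus b}=1
\qquad\text{and}\qquad
\bigcap_{b\notin\lk(a)}Q_{\Lambda\setminus b}=Q_{\lk(a)}.
\end{equation}

We now define a net. It has one register for each $b\in\Lambda$, whose values are the left cosets of $Q_{\Lambda\setminus b}$. Each $q\in Q$ gives a state $\sigma(q)=(qQ_{\Lambda\setminus b})_b$, and $\sigma$ is injective by \eqref{eq:intersect}.

The moves are the pairs $(a,K)$, where $K=qQ_{\lk(a)}$ is a coset such that $y_0\cdot q$ has an outgoing $a$-edge. By ($*$) this condition does not depend on $q\in K$. The domain of $(a,K)$ is $\Lambda\setminus\lk(a)$, and its patterns are the restrictions of $\sigma(q)$ and $\sigma(qa)$. They do not depend on $q\in K$, because $Q_{\lk(a)}$ commutes with $a$ and lies in $Q_{\Lambda\setminus b}$ for every $b\notin\lk(a)$. This move can alter only the register $a$. So we get a net by declaring $(a,K)$ adjacent to $(b,K')$ when $a$ is adjacent to $b$.

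By \eqref{eq:intersect}, the move $(a,K)$ applies to $\sigma(q)$ exactly when $q\in K$, and the result is $\sigma(qa)$. Its inverse applies exactly when $qa\inv\in K$. Thus $\sigma(Q)$ spans a union of components. Moreover the edges at $\sigma(q)$ correspond bijectively to the edges at $y_0\cdot q$, preserving directions and labels in $\Lambda$. Here we use that $y$ has an incoming $a$-edge if and only if $y\cdot a\inv$ has an outgoing one.

On both sides, edges span a cube when their labels are pairwise adjacent. So $\sigma(q)\mapsto y_0\cdot q$ extends to a covering map from the component of $\sigma(1)$ to $Y$. This cover corresponds to the kernel of $\pi_1(Y,y_0)\to A_\Lambda\to Q$.
\end{proof}

\section{Gluing complexes with prescribed fixed sets}\label{sec:gluing}

Let $\N$ be a binary net with set of bits $P$. We extend patterns to states by setting $s_e(p)=t_e(p)=0$ for $p\notin d(e)$. Define a graph $\G=\G(\N)$ with a vertex $y_p$ for each bit and a vertex $x_e$ for each move, as follows.
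\begin{itemize}
\item The vertices $y_p$ form a clique, which we also call $P$.
\item $x_e$ is adjacent to $y_p$ when $p\notin d(e)$.
\item $x_e$ is adjacent to $x_f$ when $d(e)\cap d(f)=\emptyset$.
\end{itemize}
Notice that $\lk(x_e)\subseteq\lk(y_p)$ whenever $p\in d(e)$.

Enlarge $\N$ to a new binary net by adding two moves $u_p,u_p'$ for each bit $p$. Both have domain $\{p\}$ and change $p$ from $0$ to $1$. Let $X=X(\N)$ be the state complex of the enlarged net. The new moves span a torus $\T^P$, the product of the circles $u_p\cup u_p'$. The moves $u_p$ alone span a cube $[0,1]^P\subseteq\T^P$ that contains every vertex of $X$.

For a state $\sigma$, let $c_\sigma$ be a path in this cube from $0$ to $\sigma$. Define loops at $0$ by
\[ y_p=u_p'\,u_p\inv \qquad\text{and}\qquad x_e=c_{s_e}\,e\,c_{t_e}\inv. \]

\begin{proposition}\label{prop:glue}
These loops define an isomorphism $\AG\to\pi_1(X,0)$.
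\end{proposition}

\begin{proof}
We induct on the number of moves of $\N$. If there are none, then $X=\T^P$.

Otherwise choose a move $e$, and let $\N'$ be the net obtained by discarding it. Let $\N_e$ be the binary net whose bits are $P\setminus d(e)$ and whose moves are those adjacent to $e$. Then $\G(\N')=\G\setminus x_e$ and $\G(\N_e)=\lk(x_e)$. The proposition holds for both nets by induction.

The complex $X(\N')$ contains the product $\T^{d(e)}\times X(\N_e)$. We obtain $X$ by attaching a cylinder $[0,1]\times X(\N_e)$ along the slices $\{s_e\}\times X(\N_e)$ and $\{t_e\}\times X(\N_e)$. Sliding along $c_{s_e}$ and $c_{t_e}$ homotopes both attaching maps to the inclusion of $\{0\}\times X(\N_e)$. This inclusion sends each generator to the generator with the same name. By van Kampen's theorem, $\pi_1(X,0)$ is obtained from $A_{\G\setminus x_e}$ by adjoining $x_e$ and making it commute with $A_{\lk(x_e)}$. This group is $\AG$.
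\end{proof}

\begin{remark}
Suppose $\N$ is separated. Then every subgraph $\Delta\supseteq P$ is $U^0$-invariant by the criterion in \cite[Section 4]{BCV}. Indeed, if $x_e\notin\Delta$, then $\lk(x_e)$ contains the link of no vertex of $\Delta$, and $\Delta\setminus\st(x_e)$ is a cone on a private bit of $e$. So the proof climbs a chain of $U^0$-invariant subgraphs. Each step is the gluing of \cite[Section 8]{BCV}, with $\Theta=\{x_e\}$, $\Phi=\lk(x_e)$ and $\Xi=d(e)$. The complex $X$ is a subdivided $\G$-complex: the partition based at $y_p$ sorts the ends of edges according to the value of $p$.
\end{remark}

For each bit $p$, exchanging the moves $u_p$ and $u_p'$ defines an involution $\varphi_p$ of $X$ that fixes every vertex. These involutions commute and generate a group $F\cong(\Z/2)^P$. Set $\varphi=\prod_p\varphi_p$. We use the same names for the induced automorphisms of $\AG$.

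The involution $\varphi_p$ takes $c_\sigma$ to a path homotopic to $y_p^{\sigma(p)}c_\sigma$. Therefore
\begin{equation}\label{eq:phi}
\varphi_p(y_p)=y_p\inv,\qquad
\varphi_p(y_q)=y_q\ \ (q\neq p),\qquad
\varphi_p(x_e)=y_p^{\,s_e(p)}\,x_e\,y_p^{-t_e(p)}.
\end{equation}

\begin{proposition}\label{prop:realize}
Suppose $P\neq\emptyset$, and let $Z$ be the component of $Z(\N)$ that contains $0$. Then $F$ embeds in $\hU^0(\AG)$, the automorphism $\varphi$ has order $2$, and $\Fix(\varphi)=\Fix(F)\cong\pi_1(Z)$.
\end{proposition}

\begin{proof}
By \eqref{eq:phi}, the group $F$ acts faithfully on the subgroup $A_P\cong\Z^P$. Each $\varphi_p$ is a product of an inversion and of folds, since $\lk(x_e)\subseteq\lk(y_p)$ for $p\in d(e)$.

An open cube of $X$ that involves some $u_p$ or $u_p'$ is taken by $\varphi$ to a different open cube. Every other cube is fixed pointwise by all of $F$. So the fixed sets of $\varphi$ and of $F$ both equal $Z(\N)$. Now apply Lemma~\ref{lem:fixed}.
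\end{proof}

\section{State complexes for untwisted automorphisms}\label{sec:converse}

We now show that there are no other examples. The first step is a closure property of state groups.

\subsection{Equalizers}

\begin{proposition}\label{prop:equalizer}
Let $Z$ be a based component of the state complex of a finite net $\N$, and set $B=A_{\Lambda(\N)}$. Let $c_1,c_2$ be homomorphisms from $B$ to a RAAG whose restrictions to $\widetilde Z^0\subseteq B$ preserve medians. If
\[ H=\{g\in\pi_1(Z)\mid c_1(g)=c_2(g)\} \]
is finitely generated, then it is a state group.
\end{proposition}

\begin{proof}
Let $E\leq B$ be the subgroup on which $c_1$ and $c_2$ agree, and put $\Sigma=\widetilde Z^0\cap E$. This set contains $1$ and is closed under medians, and its intervals are finite. It is therefore the vertex set of a CAT(0) cube complex $Y$, in which two points are joined by an edge when no third point of $\Sigma$ lies between them \cite{Che,Rol}. The group $H$ is torsion-free and acts freely on $\Sigma$, so it acts freely on $Y$.

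Each $m\in\Sigma$ lies over a state $\bar m$ of $\N$. If $\bar m=\bar m'$, then $m'm\inv\in\pi_1(Z)\cap E=H$. So the vertices of $Y/H$ are distinct states.

Label an oriented edge of $Y$ from $m$ to $m'$ by $w=m\inv m'\in E$. Let $d(w)$ be the union of the domains of the moves in $\supp(w)$. Let $s_w$ and $t_w$ be the restrictions of $\bar m$ and $\bar m'$ to $d(w)$. Every reduced word for $w$ applies to $\bar m$, by convexity of $\widetilde Z^0$. Such a word involves only the registers in $d(w)$, and it tests each of them before altering it. Hence it applies to a state exactly when that state agrees with $s_w$. In particular $s_w$ and $t_w$ depend only on $w$.

Suppose $n\in\Sigma$ and $\bar n$ agrees with $s_w$. Then $nw\in\Sigma$. The points of $\Sigma$ between $n$ and $nw$ form the set $n\,(E\cap[1,w])$. Since $w$ labels an edge, $E\cap[1,w]=\{1,w\}$. So $n$ and $nw$ are also joined by an edge.

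Define a net $\N'$ with the same registers as $\N$ and one move for each pair of labels $\{w,w\inv\}$, using the domains and patterns above. Declare $w$ and $w'$ adjacent if every vertex of $\supp(w)$ is adjacent in $\Lambda(\N)$ to every vertex of $\supp(w')$. In that case $w$ alters no register of $d(w')$, as required. We have shown that $m\mapsto\bar m$ identifies the $1$-skeleton of $Y/H$ with that of a component of $Z(\N')$.

To compare cubes, we claim that edges from $m$ to $mw$ and from $m$ to $mw'$ span a square of $Y$ if and only if $w$ and $w'$ are adjacent. If they are adjacent, then $mww'=mw'w$ lies in $\Sigma$ and completes a square, whose opposite edges have equal labels.

Conversely, suppose $n$ is the fourth corner of a square. Then $mw$ and $mw'$ lie between $m$ and $n$, and $m$ lies between $mw$ and $mw'$. So a hyperplane of $\widetilde Z$ that separates $m$ from $mw$ has $m,mw'$ on one side and $mw,n$ on the other. The same holds with $w$ and $w'$ exchanged. Thus every hyperplane separating $m$ from $mw$ crosses every hyperplane separating $m$ from $mw'$. Crossing hyperplanes have adjacent labels, which proves the claim.

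Links are flag in both complexes, so $Y/H$ is isomorphic to a component of $Z(\N')$. The net $\N'$ might have infinitely many moves. Choose finitely many edge loops that generate $H$, and discard every move they do not use. The component containing these loops is locally convex in $Y/H$, so its fundamental group injects into $H$. It also surjects.
\end{proof}

\subsection{One bit for each elementary automorphism}

\begin{definition}
A {\em model} for $\alpha\in\Aut(\AG)$ is a finite net $\N$ with based connected state complex $Z$, together with homomorphisms $c_1,c_2\colon A_{\Lambda(\N)}\to\AG$. We require that each $c_i$ preserve medians on $\widetilde Z^0$ and restrict to an isomorphism $\pi_1(Z)\to\AG$, and that $c_2=\alpha c_1$ on $\pi_1(Z)$.
\end{definition}

\begin{lemma}\label{lem:model}
Every element of $\hU(\AG)$ is a product of automorphisms that have models.
\end{lemma}

\begin{proof}
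If $\alpha$ is an inversion or a graph automorphism, take the net with no registers and $\Lambda(\N)=\G$. Then $Z=\Sa_\G$, and we set $c_1=\mathrm{id}$ and $c_2=\alpha$.

Up to conjugation by the inversion of $y$, a fold or partial conjugation by $y$ fixes $\st(y)$ and has the form
\[ \alpha(a)=y^{-s(a)}\,a\,y^{t(a)}\qquad(a\notin\st(y)). \]
Here $s$ and $t$ take values in $\{0,1\}$, and $s(a)=t(a)=s(b)=t(b)$ whenever $a,b\notin\st(y)$ are adjacent.

We use the single blowup of \cite{CSV}, described as a net with one bit. There are two moves $u,u'$ that change the bit from $0$ to $1$. Each $a\notin\st(y)$ is a move with patterns $s(a)$ and $t(a)$. Each $a\in\lk(y)$ is a move with empty domain. The graph $\Lambda(\N)$ is $\G$ with $y$ replaced by two non-adjacent copies $u,u'$. Let $c_1$ and $c_2$ fix every $a\neq y$, and put
\[ c_1(u)=1,\quad c_1(u')=y,\qquad c_2(u)=y\inv,\quad c_2(u')=1. \]

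The carrier of the hyperplane of $Z$ labeled $u$ is an embedded product $[0,1]\times\Sa_{\lk(y)}$. Collapsing it onto $\Sa_{\lk(y)}$ is a homotopy equivalence $Z\to\Sa_\G$, which induces $c_1$. Its lift to universal covers is a hyperplane collapse, so half-spaces pull back to half-spaces and medians are preserved. In the same way, collapsing $u'$ induces $c_2$.

Finally, $\pi_1(Z,0)$ is generated by the loops $u'u\inv$, the loops $u^{s(a)}au^{-t(a)}$ for $a\notin\st(y)$, and the loops $a\in\lk(y)$. The map $c_1$ sends these to the standard generators, and $c_2$ sends them to the images of those generators under $\alpha$.
\end{proof}

\begin{proposition}\label{prop:converse}
If $\varphi\in\hU(\AG)$ then $\Fix(\varphi)$ is a state group.
\end{proposition}

\begin{proof}
Write $\varphi=\alpha_n\cdots\alpha_1$, where $\alpha_i$ has a model $(\N_i,c_1^i,c_2^i)$ with state complex $Z_i$. Let $\N$ be the disjoint union of the nets $\N_i$, with $\Lambda(\N)$ the join of their graphs. Its state complex is $Z=Z_1\times\cdots\times Z_n$. Define homomorphisms to the RAAG $(\AG)^n$ by
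\begin{align*}
c_1(b_1,\dots,b_n)&=\big(c_1^1(b_1),\,c_1^2(b_2),\dots,c_1^n(b_n)\big),\\
c_2(b_1,\dots,b_n)&=\big(c_2^n(b_n),\,c_2^1(b_1),\dots,c_2^{n-1}(b_{n-1})\big).
\end{align*}
Both preserve medians on $\widetilde Z^0$, since medians in a product are computed coordinatewise.

The map $c_1$ identifies their equalizer in $\pi_1(Z)$ with the group of tuples $(g_1,\dots,g_n)$ such that $g_{i+1}=\alpha_i(g_i)$ for all $i$ modulo $n$. Projection to $g_1$ is an isomorphism from this group to $\Fix(\varphi)$. It is finitely generated by Theorem~\ref{thm:fg}, so Proposition~\ref{prop:equalizer} applies.
\end{proof}

\section{Equivariant automorphisms}\label{sec:equivariant}

Throughout this section $\N$ is a separated net, and $\G$, $X$, $F$, $\varphi$ and $Z$ are as in Section~\ref{sec:gluing}. Write $A=\AG$, $T=A_P\cong\Z^P$ and $G=\Fix(F)$. We study an automorphism that commutes with $F$ by restricting it first to $T$, and then to each subgroup $A_{P\cup\{x_e\}}$.

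Every bit lies in a domain and every domain is nonempty, so $A$ has trivial center and $\lk(P)=\emptyset$. Each $x_e$ is adjacent to a private bit of another move, so $\G$ is connected. Hence $A$ is freely indecomposable and not cyclic.

\begin{lemma}\label{lem:torus}
Every automorphism $\alpha$ of $A$ sends $T$ to a conjugate of $T$.
\end{lemma}

\begin{proof}
Adjacent moves have disjoint domains, each with at least two bits. So a clique that contains $j$ of the vertices $x_e$ has at most $|P|-j$ vertices. Thus $P$ is the only clique of size $|P|$.

By (R2), $T$ is the centralizer of $y=\prod_p y_p$. After composing with an inner automorphism, we may assume $g=\alpha(y)$ is cyclically reduced. Its centralizer is $\alpha(T)\cong\Z^P$. In the notation of (R2), it follows that $L=\lk(\supp(g))$ is a clique with $|P|-k$ vertices. Adding to $L$ any one vertex from each $S_i$ gives a clique of size $|P|$, which must be $P$. Hence $L\cup\supp(g)\subseteq P$, and the centralizer of $g$ is $T$.
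\end{proof}

\begin{proposition}\label{prop:rigid}
Let $C$ be the centralizer of $F$ in $\Aut(A)$. The inner automorphisms by elements of $G$ form a subgroup of finite index in $C$, isomorphic to $G$.
\end{proposition}

\begin{proof}
These inner automorphisms commute with $F$, and they form a copy of $G$ because $A$ has trivial center. By Lemma~\ref{lem:torus}, the group $C$ permutes the set of $F$-invariant conjugates of $T$. It is enough to show that $G$ has finitely many orbits on this set, and that the stabilizer of $T$ in $C$ is finite.

The torus $\T^P$ is locally convex in $X$, so its preimage in $\widetilde X$ is a disjoint union of convex subcomplexes, which we call {\em flats}. Since $T$ is its own normalizer by (R1), flats correspond bijectively to conjugates of $T$. Lift $F$ to $\widetilde X$ as in Lemma~\ref{lem:fixed}, with fixed set $\widetilde Z$. The flat of an $F$-invariant conjugate is $F$-invariant, so its closest point to the base point is fixed. It therefore contains a vertex of $\widetilde Z$. Each vertex lies in just one flat, and $G$ has finitely many orbits of vertices in $\widetilde Z$. This proves the first statement.

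Now let $\alpha\in C$ preserve $T$. It commutes with each coordinate reflection $\varphi_p|_T$, so $\alpha(y_p)=y_p^{\pm1}$. Passing to a subgroup of finite index in the stabilizer, we may assume $\alpha$ is the identity on $T$.

Fix a move $e$, and write $T=T'\times T''$ with $T'=A_{P\setminus d(e)}$ and $T''=A_{d(e)}$. No other move has its domain inside $d(e)$, because of the private bits. So the centralizer of $T'$ is
\[ A_{P\cup\{x_e\}}=T'\times(T''*\langle x_e\rangle), \]
and this subgroup is preserved by $\alpha$. Applying (R4) modulo $T'$ gives $\alpha(x_e)=ax_e^{\pm1}b$, for unique $a\in T$ and $b\in T''$. The sign is multiplicative in $\alpha$. After passing to finite index once more, we may assume it is $+$ for every $e$.

By \eqref{eq:phi}, the automorphism $\varphi$ inverts $T$ and sends $x_e$ to $vx_ew$ for some $v,w\in T''$. Thus
\[ \alpha\varphi(x_e)=(va)\,x_e\,(bw)\qquad\text{and}\qquad\varphi\alpha(x_e)=(va\inv)\,x_e\,(b\inv w). \]
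These are equal, so $a^2=b^2=1$ and hence $a=b=1$. Therefore $\alpha$ is the identity.
\end{proof}

\section{Realizing groups as fixed subgroups and centralizers}\label{sec:main}

We can now prove the results stated in the introduction.

\begin{theorem}\label{thm:main}
The following are equivalent for a group $G$.
\begin{enumerate}
\item $G\cong\Fix(\varphi)$ for an untwisted automorphism $\varphi$ of some RAAG.
\item $G\cong\Fix(\varphi)$ for an involution $\varphi\in\hU^0(\AG)$, for some graph $\G$.
\item $G$ is a state group.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (2) implies (1), and Proposition~\ref{prop:converse} says that (1) implies (3). If $G$ is a state group, then by Lemma~\ref{lem:separate} it is the fundamental group of the component of $0$ for some separated net. Proposition~\ref{prop:realize} then gives (2).
\end{proof}

\begin{theorem}\label{thm:virtual}
Every compact special group has a normal subgroup of finite index that is a state group. On the other hand, $F_2\times F_2$ has a subgroup of index $6$ that is not isomorphic to the fixed subgroup of any automorphism of any RAAG.
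\end{theorem}

\begin{proof}
The first statement follows from Proposition~\ref{prop:cover}. For the second, let $N$ be the kernel of a surjection from $F_2$ to the symmetric group $S_3$, and set
\[ G=\{(a,b)\in F_2\times F_2\mid aN=bN\}. \]
Suppose $G$ is the fixed subgroup of an automorphism of a RAAG $A$. Roots in $A$ are unique, so an element of $A$ with a nonzero power in $G$ lies in $G$.

Put $M_1=[N,N]\times1$ and $M_2=1\times[N,N]$. Let $R$ be the smallest parabolic subgroup of $A$ containing $M_2$. Since $M_2$ is normal in $G$, the group $G$ normalizes $R$. So $G\leq R\times R^\perp$ by (R1).

We claim that $M_1\leq R^\perp$. Let $1\neq m\in M_1$. By (R2) there is a parabolic subgroup $R_m$ containing $m$ such that the commutator subgroup of the centralizer of $m$ lies in $R_m^\perp$. This centralizer contains $1\times N$, so $M_2\leq R_m^\perp$. Hence $R\leq R_m^\perp$, and (R1) gives $m\in R_m\leq R^\perp$.

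Let $\pi$ and $\pi^\perp$ be the projections of $G$ to $R$ and $R^\perp$. By the claim, $\pi(N\times1)$ is an abelian normal subgroup of $\pi(G)$. It is central by (R3). As $G$ surjects onto the first factor $F_2$, it follows that $\pi$ kills $[F_2,N]\times1$. In the same way $\pi^\perp$ kills $1\times[F_2,N]$.

Since $S_3$ is not abelian, there is an element $a\in[F_2,F_2]\setminus N$. The center of $F_2/[F_2,N]$ has finite index, so its commutator subgroup is finite by Schur's theorem. Thus $a^k\in[F_2,N]$ for some $k\geq1$. Now $(a,a)\in G$, and
\[ \pi^\perp(a,a)^k=\pi^\perp(a^k,1)\,\pi^\perp(1,a^k)=\pi^\perp(a^k,1)=(a^k,1). \]
So $\pi^\perp(a,a)$ lies in $G$ and is a $k$th root of $(a^k,1)$. The only such root in $F_2\times F_2$ is $(a,1)$. This is a contradiction, since $(a,1)\notin G$.
\end{proof}

The group in this example has finite index in a RAAG, so it is compact special. State groups therefore form a proper subclass of the compact special groups. Combining Theorems~\ref{thm:main} and~\ref{thm:virtual} gives the following.

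\begin{corollary}\label{cor:virtual}
A group is virtually compact special if and only if it has a finite-index subgroup isomorphic to the fixed subgroup of an untwisted involution of a RAAG.
\end{corollary}

It remains to pass from automorphisms to outer automorphisms, which we do by adding a free factor.

\begin{theorem}\label{thm:centralizer}
Let $G$ be virtually compact special. There are a graph $\Lambda$ and an elementary abelian $2$-group $F\leq U^0(A_\Lambda)$ such that the centralizer of $F$ in $\Out(A_\Lambda)$ is commensurable with $G$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:virtual} we may assume $G$ is a state group. By Lemma~\ref{lem:separate} and Proposition~\ref{prop:realize}, we have $G\cong\Fix(F_0)$, where $F_0\leq\hU^0(A)$ is the group associated to a separated net and $A=\AG$. By Proposition~\ref{prop:rigid}, $G$ has finite index in the centralizer $C$ of $F_0$ in $\Aut(A)$.

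Let $\Lambda$ be $\G$ together with an isolated vertex $z$, so that $A_\Lambda=A*\langle z\rangle$. Extend automorphisms of $A$ by fixing $z$, and let $\iota$ be the inversion of $z$. Only the identity of $A_\Lambda$ normalizes both $A$ and $\langle z\rangle$, so $C\times\langle\iota\rangle$ embeds in $\Out(A_\Lambda)$. Let $F\leq U^0(A_\Lambda)$ be the image of $F_0\times\langle\iota\rangle$. We show that the centralizer of $F$ is exactly the image of $C\times\langle\iota\rangle$. One inclusion is clear.

Suppose an outer automorphism centralizes $F$. Since $A$ is freely indecomposable and not cyclic, it has a representative $\beta$ with $\beta(A)=A$. Using (R4) and conjugating by an element of $A$, we may arrange that $\beta(z)=z^{\epsilon}g$ with $g\in A$ and $\epsilon=\pm1$.

The automorphisms $\beta\iota$ and $\iota\beta$ differ by an inner automorphism and agree on $A$. The centralizer of $A$ in $A_\Lambda$ is trivial, so they are equal. Evaluating them on $z$ gives $g\inv z^{-\epsilon}=z^{-\epsilon}g$, so $g=1$.

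For $f\in F_0$, the automorphisms $\beta f$ and $f\beta$ both preserve $A$ and $\langle z\rangle$, and they differ by an inner automorphism. So they too are equal. Thus $\beta|_A\in C$, and $\beta\in C\times\langle\iota\rangle$.
\end{proof}

\begin{thebibliography}{CSV17}

\bibitem[AG04]{AG} A.~Abrams and R.~Ghrist, \emph{State complexes for metamorphic robots}, Int. J. Robotics Res. \textbf{23} (2004).

\bibitem[Ago13]{Agol} I.~Agol, \emph{The virtual Haken conjecture}, with an appendix by I.~Agol, D.~Groves and J.~Manning, Doc. Math. \textbf{18} (2013).

\bibitem[AM15]{AM} Y.~Antol\'in and A.~Minasyan, \emph{Tits alternatives for graph products}, J. Reine Angew. Math. \textbf{704} (2015).

\bibitem[Bau81]{Bau} A.~Baudisch, \emph{Subgroups of semifree groups}, Acta Math. Acad. Sci. Hungar. \textbf{38} (1981).

\bibitem[BW12]{BW} N.~Bergeron and D.~T. Wise, \emph{A boundary criterion for cubulation}, Amer. J. Math. \textbf{134} (2012).

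\bibitem[BH92]{BH} M.~Bestvina and M.~Handel, \emph{Train tracks and automorphisms of free groups}, Ann. of Math. \textbf{135} (1992).

\bibitem[BCV23]{BCV} C.~Bregman, R.~Charney and K.~Vogtmann, \emph{Finite groups of untwisted outer automorphisms of RAAGs}, arXiv preprint (2023).

\bibitem[CC19]{CC} J.~Chalopin and V.~Chepoi, \emph{1-safe Petri nets and special cube complexes: equivalence and applications}, ACM Trans. Comput. Log. \textbf{20} (2019).

\bibitem[CCV07]{CCV} R.~Charney, J.~Crisp and K.~Vogtmann, \emph{Automorphisms of 2-dimensional right-angled Artin groups}, Geom. Topol. \textbf{11} (2007).

\bibitem[CSV17]{CSV} R.~Charney, N.~Stambaugh and K.~Vogtmann, \emph{Outer space for untwisted automorphisms of right-angled Artin groups}, Geom. Topol. \textbf{21} (2017).

\bibitem[Che00]{Che} V.~Chepoi, \emph{Graphs of some CAT(0) complexes}, Adv. in Appl. Math. \textbf{24} (2000).

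\bibitem[Cri00]{Crisp} J.~Crisp, \emph{Symmetrical subgroups of Artin groups}, Adv. Math. \textbf{152} (2000).

\bibitem[DS75]{DS} J.~L. Dyer and G.~P. Scott, \emph{Periodic automorphisms of free groups}, Comm. Algebra \textbf{3} (1975).

\bibitem[Fio24]{Fio} E.~Fioravanti, \emph{Coarse-median preserving automorphisms of special groups}, Geom. Topol. \textbf{28} (2024); arXiv:2101.04415.

\bibitem[GP07]{GP} R.~Ghrist and V.~Peterson, \emph{The geometry and topology of reconfiguration}, Adv. in Appl. Math. \textbf{38} (2007).

\bibitem[HW08]{HW} F.~Haglund and D.~T. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. \textbf{17} (2008).

\bibitem[HK18]{HK} S.~Hensel and D.~Kielak, \emph{Nielsen realisation for untwisted automorphisms of right-angled Artin groups}, Proc. Lond. Math. Soc. \textbf{117} (2018).

\bibitem[JV24]{JV} O.~Jones and N.~Vaskou, \emph{Fixed subgroups in Artin groups}, arXiv:2407.11839.

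\bibitem[KM12]{KM} J.~Kahn and V.~Markovic, \emph{Immersing almost geodesic surfaces in a closed hyperbolic three manifold}, Ann. of Math. \textbf{175} (2012).

\bibitem[Rol98]{Rol} M.~Roller, \emph{Poc sets, median algebras and group actions}, Habilitationsschrift, Universit\"at Regensburg (1998).

\bibitem[Ser89]{Ser} H.~Servatius, \emph{Automorphisms of graph groups}, J. Algebra \textbf{126} (1989).

\bibitem[Wie22]{Wie} M.~Wiedmer, \emph{Right-angled Artin groups as finite-index subgroups of their outer automorphism groups}, arXiv:2209.02033.

\bibitem[Zie87]{Zie} W.~Zielonka, \emph{Notes on finite asynchronous automata}, RAIRO Inform. Th\'eor. Appl. \textbf{21} (1987).

\end{thebibliography}

\end{document}
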